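# Learning optimal auctions from targeted samples and optimal rates by multi-stage sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many targeted samples are needed to learn an $\varepsilon$-optimal single-item auction for $n\ge2$ buyers. A targeted sample is a value drawn from a quantile interval of length at least $\Delta$, chosen by the seller. Hu, Huang, Shen and Wang posed this question and gave upper bounds. We determine the answer up to logarithmic factors for bounded and regular values at every $\Delta\in[0,1]$, and for values with monotone hazard rate when $\Delta\le1/2$ and $\varepsilon\lesssim1/\log n$. In all four standard classes it is polynomially smaller than the earlier bounds. For values in $[0,1]$ and $\Delta\le1/2$, the number of samples per buyer is $\varepsilon^{-1}+(\sqrt{n\Delta}+n\Delta)\varepsilon^{-3/2}$, whereas single-stage sampling requires $\varepsilon^{-1}+n\Delta\varepsilon^{-2}$. For regular values it is $\varepsilon^{-1/2}+n\Delta\varepsilon^{-2}$, and two stages suffice. A phase transition occurs at $\Delta=1/2$, beyond which a further term leads to the known rates for independent samples.

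## 1. Introduction

Consider a seller with one item and $n\ge2$ buyers, whose values are independent draws from unknown distributions $D_1,\dots,D_n$. Let $v_i(u)$ be the value of buyer $i$ at upper quantile $u$. Before the sale, the seller may repeatedly name a buyer $i$ and an interval $I\subset[0,1]$ of length at least $\Delta$, and observe
$$Y=v_i(U),\qquad U\sim\mathrm{Uniform}(I).\tag{1.1}$$
The quantile $U$ is not revealed. This is the targeted sampling model of Hu, Huang, Shen and Wang [7]. It describes a data holder who releases records from, say, the top 40% of past bids, but does not answer arbitrarily fine queries. They asked how many samples per buyer are necessary and sufficient for an $\varepsilon$-optimal auction.

The two extreme cases have their own literature. When $\Delta=1$, we have the independent samples of Cole and Roughgarden [3]. Huang, Mansour and Roughgarden [8] treated one buyer. Guo, Huang and Zhang [6] obtained the rates for several buyers, including $n\varepsilon^{-2}$ for values in $[0,1]$ and $n\varepsilon^{-3}$ for regular values. When $\Delta=0$, we have the quantile queries of Chen, Li, Li and Lu [2], who showed that about $\varepsilon^{-1}$ non-adaptive queries per buyer suffice. Pricing queries, which reveal only whether a buyer accepts a price, form a different model; see [9, 12].

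For intermediate $\Delta$ and several buyers, the best results known to us are the upper bounds of [7]. The table compares them with our matching upper and lower bounds for $\Delta\le1/2$. Logarithmic factors are omitted, and MHR stands for monotone hazard rate.

| Values | Upper bound in [7] | Optimal rate |
|---|---|---|
| in $[0,1]$ | $\varepsilon^{-1}+n\Delta\varepsilon^{-2}$ | $\varepsilon^{-1}+(\sqrt{n\Delta}+n\Delta)\varepsilon^{-3/2}$ |
| in $[1,H]$ | $H^{1/2}\varepsilon^{-1}+nH\Delta\varepsilon^{-2}$ | $\varepsilon^{-1}+(\sqrt{nH\Delta}+nH\Delta)\varepsilon^{-3/2}$ |
| regular | $\varepsilon^{-3/2}+n\Delta\varepsilon^{-3}$ | $\varepsilon^{-1/2}+n\Delta\varepsilon^{-2}$ |
| MHR | $\varepsilon^{-1}+n\Delta\varepsilon^{-2}$ | $\varepsilon^{-1/2}+n\Delta\varepsilon^{-3/2}$ |

The bounds of [7] improve on the order of independent sampling when $\Delta\to0$. Ours show that intervals of length one half already change the exponent of $\varepsilon$.

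The gain begins with the endpoints of the sampling interval. The largest of $k$ samples from $[a,a+\Delta]$ has a quantile within about $\Delta/k$ of $a$, whereas a central order statistic is accurate only to order $\Delta/\sqrt k$. Statistically, (1.1) is a regression with uniform error in the design points. Active learning under such errors was studied, for a threshold and with noisy labels, by Ramdas et al. [13].

In the first part of the paper we treat bounded values. A pilot stage obtains a sparse set of anchor values. Later samples zoom in on the quantile of each anchor, and ordinary counts fill the gaps. We also prove that the zooming cannot be dispensed with. In the second part we treat regular and MHR values. There a first stage locates the curvature of the revenue curve, and a second stage samples in proportion to it.

Pilot-and-refine designs are familiar in regression [1, 10], and adaptive polygonal approximation of a convex function is classical [14]. We pass from estimates to auctions through a dominated distribution, as in [6, 15], using the monotonicity theorem of Devanur, Huang and Psomas [4]. Our lower bounds adopt from [6] the arrangement of one default buyer and many rarely competitive buyers.

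Section 2 fixes notation. Section 3 describes the basic sampling operation and the auction. Sections 4 and 5 contain the main results, and Section 6 lists what remains open. Proofs are in Section 7, and auxiliary results are in Section 8.

## 2. Notations and assumptions

The symbols $c,C$, and the constants implied by $\lesssim$ and $\asymp$, are absolute and positive. We assume that $\varepsilon$ is below a sufficiently small absolute constant. Total variation distance is written $\|P-P'\|$.

All value distributions live on $[0,\infty)$ and have finite mean. For $V\sim D$, put $S(x)=\mathrm P(V\ge x)$ and $v(u)=\max\{x\ge0:S(x)\ge u\}$ for $0<u\le1$. Then
$$v(u)\ge x\iff S(x)\ge u.\tag{2.1}$$
We identify $D$ with $S$. The revenue curve is $R(u)=uv(u)$. Let $R^+$ be its least nondecreasing concave majorant on $[0,\infty)$, so that $R^+(0)=0$.

With $U$ uniform on $[0,1]$, the variable $\varphi=(R^+)'(U)$ is the positive part of the ironed virtual value. We call it the virtual value. By concavity and (2.1), for $t\ge0$,
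$$\Gamma(t):=\mathrm E(\varphi-t)_+=\sup_{u\ge0}\{R^+(u)-tu\}=\max_{0\le p\le\infty}(p-t)S(p),\tag{2.2}$$
where $p=\infty$ earns zero. Thus $\Gamma(t)$ is the best profit from posting a price when a sale costs $t$.

Auctions are dominant-strategy incentive compatible and individually rational, with nonnegative payments. Write $\mathrm{OPT}(\boldsymbol D)$ for the optimal revenue under $\boldsymbol D=D_1\times\dots\times D_n$. By Myerson's theorem (Theorem 8.1), for every $i$,
$$\mathrm{OPT}(\boldsymbol D)=\mathrm E\max_j\varphi_j=\mathrm ET+\mathrm E\Gamma_i(T),\qquad T=\max_{j\ne i}\varphi_j.\tag{2.3}$$

We consider four classes.

1. All values lie in $[0,1]$. An auction is $\varepsilon$-optimal if it earns at least $\mathrm{OPT}-\varepsilon$.
2. All values lie in $[1,H]$, where $H\ge2$. Here and below, $\varepsilon$-optimal means earning at least $(1-\varepsilon)\mathrm{OPT}$.
3. All distributions are *regular*: $R$ is concave on $(0,1]$.
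4. All distributions are *MHR*: $s\mapsto v(e^{-s})$ is concave on $[0,\infty)$.

The last two definitions are the usual ones for distributions with densities, and they allow an atom at the top of the support. Every MHR distribution is regular. We do not consider the discrete versions of these notions.

A learner may randomize and may choose each interval in (1.1) using all earlier observations. A *stage* is a batch of samples whose intervals are chosen together. Let $m^*$ be the least $m$ for which some learner, using at most $m$ samples per buyer, is $\varepsilon$-optimal in expectation throughout the class.

Our upper bounds also hold with probability $1-\delta$, for any $\delta\in(0,\varepsilon]$. Such a guarantee implies $2\varepsilon$-optimality in expectation, so the lower bounds apply to that formulation too. Put
$$N=\begin{cases}nH&\text{in class 2},\\ n&\text{otherwise},\end{cases}\qquad L=\log\frac N{\varepsilon\delta},\qquad \kappa(\theta)=\frac{(2\Delta-1)_+}{1-\Delta+\theta}.$$
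In bounds on $m^*$ we take $\delta=\varepsilon$.

## 3. Quantile readings and the resulting auction

To *read* a cell $[a,a+\eta]\subset[0,1]$ is to produce a number $y$ that equals $v(A)$ for some $A$ in the cell. The point $A$ remains unknown.

Every admissible interval has its left endpoint in $[0,1-\Delta]$ and its right endpoint in $[\Delta,1]$. We call $(1-\Delta,\Delta)$ the *blind zone*, since no endpoint can fall there. It is empty when $\Delta\le1/2$.

**Lemma 3.1.** *Let $\ell\ge1$.*

*(a) A cell of length $\eta$ that is not contained in the blind zone can be read in one stage from at most $1+\lceil\ell\Delta/\eta\rceil$ samples, with failure probability at most $e^{-\ell}$.*

*(b) Let $\Delta>1/2$ and $\theta,\gamma\in(0,1]$. Draw one batch of $\lceil C\ell\{\kappa(\theta)\gamma^{-2}+(\gamma\theta)^{-1}\}\rceil$ samples from $[1-\Delta,1]$. Each cell $[a,a+\eta]$ in the blind zone with $\eta\ge\gamma(a+\theta)$ can be read from this batch, with failure probability at most $2e^{-\ell}$.*

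Our procedures read cells from fixed collections whose total size is polynomial in $N/\varepsilon$. We take $\ell=CL$. By a union bound, all readings then succeed outside an event of probability $e^{-3L}$, even when the cells are selected adaptively. On that exceptional event, the learner stops if it exceeds its budget or meets an undefined step.

Call a pair $(a,y)$ *valid* if $S(y)\ge a$. A successful reading gives the valid pair $(a,y)$. Each of our procedures produces a finite list of pairs for each buyer. From the list, define a distribution $\widetilde D$ by
$$\widetilde S(x)=\max\{a:(a,y)\text{ is listed and }y\ge x\},\qquad x>0,$$
with $\max\emptyset=0$. Its revenue curve satisfies $\widetilde R^+(a)\ge ay$ for every listed pair. The learner outputs Myerson's auction for $\widetilde D_1\times\dots\times\widetilde D_n$.

**Lemma 3.2.** *Let $\beta\in(0,1)$ and $b_1,\dots,b_n\ge0$. Suppose that all listed pairs are valid and that*
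$$\widetilde R_i^+(u+\beta/n)\ge R_i(u)-\beta R_i^+(u)-b_i\qquad\text{for all }i\text{ and }0<u\le1.\tag{3.1}$$
*Then the output earns at least $(1-2\beta)\mathrm{OPT}(\boldsymbol D)-\sum_ib_i$ under $\boldsymbol D$.*

## 4. Main results for bounded values

### 4.1 Optimal sample complexity

Fix one buyer and a scale $q\in[1/(2N),1]$. Divide $[0,q]$ into $G=\lceil1/\varepsilon\rceil$ cells of length $\eta=q/G$, numbered from $0$. Write $y_l$ for the reading of cell $l$; no cell is read twice. Put
$$r=\max\Bigl\{1,\Bigl\lfloor\sqrt{\min(q,\Delta)/\eta}\Bigr\rfloor\Bigr\},\qquad\bar q=\max(q,\Delta).$$

1. Read cells $0,r,2r,\dots$, and call the resulting values *anchors*.
2. For each anchor $y$, use binary search over the cells to find an index $l$ such that $y_l\ge y$ and either $y_{l+1}<y$ or $l=G-1$. Put $\underline S(y)=l\eta$.
3. Draw $M=\lceil CLr\bar q/\eta\rceil$ further samples from $[0,\bar q]$.

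If no anchor is at least $x$, put $\widehat S(x)=0$. Otherwise let $y$ be the smallest such anchor. Let $\widehat p(x)$ be $\bar q/M$ times the number of Step 3 samples in $[x,y)$, and put
$$\widehat S(x)=\bigl(\underline S(y)+\min\{\widehat p(x),(r+1)\eta\}-\eta\bigr)_+.$$

**Proposition 4.1.** *Apart from the batch of Lemma 3.1(b), taken with $\theta=1/N$ and $\gamma=\varepsilon/6$, this procedure uses at most*
$$CL^2\Bigl\{\varepsilon^{-1}+\bigl(\sqrt{\Delta/q}+\Delta/q\bigr)\varepsilon^{-3/2}\Bigr\}$$
*samples in $O(\log(1/\varepsilon))$ stages. With probability at least $1-e^{-2L}$, we have $\widehat S\le S$ everywhere, and $\widehat S(x)\ge S(x)-4\varepsilon q$ whenever $S(x)\le q$.*

In particular, when $\Delta\le1/2$, an arbitrary distribution function can be estimated uniformly from $m$ targeted samples at the rate $m^{-2/3}$, up to logarithms. Applying the proposition at dyadic scales gives our first main result.

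**Theorem 4.2.** *In classes 1 and 2, for every $n\ge2$ and $\Delta\in[0,1]$, we have $\Psi\lesssim m^*\lesssim L^3\Psi$, where*
$$\Psi=\frac1\varepsilon+\frac{\sqrt{N\Delta}+N\Delta}{\varepsilon^{3/2}}+\frac{(2\Delta-1)_+}{(1-\Delta+1/N)\,\varepsilon^2}.$$

The last term is the cost of the blind zone. For fixed $N$, the exponent of $1/\varepsilon$ is $1$ at $\Delta=0$, is $3/2$ for $0<\Delta\le1/2$, and is $2$ for $\Delta>1/2$. At $\Delta=1$ we recover the rate $N\varepsilon^{-2}$ of [6].

### 4.2 Single-stage sampling

Step 2 is needed because of ties. If an anchor is a large atom, its quantile $S(y)$ can lie far from the cell that produced it. The next theorem shows that no design fixed in advance avoids this difficulty.

**Theorem 4.3.** *In classes 1 and 2, the sample complexity $m_1^*$ of single-stage learners satisfies*
$$\frac1\varepsilon+\frac{N\Delta}{\varepsilon^2\log(1/\varepsilon)}\lesssim m_1^*\lesssim L^2\Bigl(\frac1\varepsilon+\frac{N\Delta}{\varepsilon^2}\Bigr).$$

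Thus the bound of [7] for values in $[0,1]$ is, up to logarithms, the optimal single-stage rate.

## 5. Two-stage sampling for regular and MHR buyers

Let $R$ be concave, $q\le1/2$, and $K\ge2$ an integer. Put $\eta=q/K^2$, let cell $l$ be $[l\eta,(l+1)\eta]$, and set $l_j=K^2-1+jK$ for $0\le j\le K$.

In the first stage, read cells $l_0,\dots,l_K$ and put $\bar y=y_{l_0}$. Stop if $\bar y=0$. Otherwise define
$$e_j=\frac{(l_{j+1}y_{l_{j+1}}-l_jy_{l_j})_+}{\bar y},\qquad k_j=e_{j-1}-e_{j+1}+5,\qquad0\le j<K,$$
with $e_{-1}=K$ and $e_K=0$. The number $k_j$ bounds the rescaled change of slope between cells $l_j$ and $l_{j+1}$.

In the second stage, read every $\lceil K/k_j\rceil$-th cell between $l_j$ and $l_{j+1}$. List $(l\eta,y_l)$ for all cells read in either stage.

**Proposition 5.1.** *If all readings succeed, at most $10K$ cells are read, and*
$$\widetilde R^+(u)\ge R(u)-6K^{-2}R^+(q),\qquad q\le u\le2q.$$

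No differentiability of $R$ is required.

**Theorem 5.2.** *In the regular class, for every $n\ge2$ and $\Delta\in[0,1]$, we have $\Psi_{\mathrm{reg}}\lesssim m^*\lesssim L^2\Psi_{\mathrm{reg}}$, where*
$$\Psi_{\mathrm{reg}}=\frac1{\sqrt\varepsilon}+\frac{n\Delta}{\varepsilon^2}+\frac{(2\Delta-1)_+}{(1-\Delta+\varepsilon/n)\,\varepsilon^2}.$$
*The upper bound is attained in two stages.*

For every fixed $\Delta\in(0,1)$ the rate is $n\varepsilon^{-2}$. It becomes $n\varepsilon^{-3}$ only when $1-\Delta\lesssim\varepsilon/n$.

**Theorem 5.3.** *In the MHR class, a two-stage learner gives*
$$m^*\lesssim L^4\bigl\{\varepsilon^{-1/2}+n\Delta\varepsilon^{-3/2}+\kappa(1/n)\varepsilon^{-2}\bigr\}.$$
*Conversely, $m^*\gtrsim\varepsilon^{-1/2}$, and $m^*\gtrsim n\Delta(\varepsilon\log n)^{-3/2}$ if $\varepsilon\log n\le c$. Under this last condition, the bounds match up to logarithms for every $\Delta\le1/2$.*

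**Remark 5.4.** At $\Delta=0$, both theorems give $\varepsilon^{-1/2}$ quantile queries per buyer, up to logarithms. For regular buyers, non-adaptive schemes need order $\varepsilon^{-1}$ queries per buyer [2]. Hence two stages are necessary as well as sufficient. For a single regular buyer, polylogarithmically many adaptive queries suffice [7], so the lower bound $\varepsilon^{-1/2}$ is caused by competition.

## 6. Conclusion and future works

We determined the targeted sample complexity of single-item auctions, up to logarithmic factors, for bounded and regular values at every targeting power. For MHR values we did so when $\Delta\le1/2$ and $\varepsilon\log n$ is small. The improvements come from sampling at interval endpoints and letting pilot samples decide where to place them.

For MHR values and $\Delta>1/2$, Theorem 5.3 leaves a gap when $\kappa(1/n)\gg n\sqrt\varepsilon$. We have not determined the exact logarithmic factors. For bounded values, the best rate with a fixed number of stages greater than one is also open.

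## 7. Proofs

**Proof of Lemma 3.1.** (a) If $\Delta\le\eta$, take one sample from the cell itself. Otherwise put $k=\lceil\ell\Delta/\eta\rceil$. If $a\le1-\Delta$, take the largest of $k$ samples from $[a,a+\Delta]$. If not, then $a+\eta\ge\Delta$, and we take the smallest of $k$ samples from $[a+\eta-\Delta,a+\eta]$. Since $v$ is nonincreasing, the result is a reading as soon as one hidden quantile falls in the cell. This fails with probability $(1-\eta/\Delta)^k\le e^{-\ell}$.

(b) Let $M$ be the batch size and $z=a-(1-\Delta)$. Output the $j$th largest sample, where $j=\lceil M(z+\eta/2)/\Delta\rceil$.

The numbers of hidden quantiles below $a$ and below $a+\eta$ are binomial, with means $Mz/\Delta$ and $M(z+\eta)/\Delta$. If both are within $M\eta/(4\Delta)$ of their means, the $j$th smallest hidden quantile lies in the cell. By Bernstein's inequality, this fails with probability at most $2e^{-\ell}$ provided $M\ge C\ell(z/\eta^2+1/\eta)$.

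We have $1/\eta\le1/(\gamma\theta)$, so it remains to check that $z/(a+\theta)^2\le4\kappa(\theta)$. For $\Delta\le3/4$, use $z\le2\Delta-1$ and $a+\theta\ge1-\Delta+\theta\ge1/4$. For $\Delta>3/4$, use $z/(a+\theta)^2\le1/(1-\Delta+\theta)\le2\kappa(\theta)$. ∎

**Proof of Lemma 3.2.** By (3.1), the function $\widetilde R_i^+(u+\beta/n)+\beta R_i^+(u)+b_i$ is a nondecreasing concave majorant of $R_i$. It therefore majorizes $R_i^+$. By (2.2),
$$\widetilde\Gamma_i(t)\ge\mathrm E\bigl((1-\beta)\varphi_i-t\bigr)_+-\beta t/n-b_i.$$

Start from $\mathrm E\max_i(1-\beta)\varphi_i$ and replace $(1-\beta)\varphi_i$ by $\widetilde\varphi_i$, one buyer at a time. Step $i$ loses at most $\beta\,\mathrm ET_i/n+b_i$, where $T_i$ is the maximum of the other current variables.

Validity gives $\widetilde S_j\le S_j$ and hence $\widetilde\Gamma_j\le\Gamma_j$. Repeated use of (2.3) then gives $\mathrm ET_i\le\mathrm{OPT}(\boldsymbol D)$. Thus
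$$\mathrm{OPT}(\widetilde{\boldsymbol D})\ge(1-2\beta)\mathrm{OPT}(\boldsymbol D)-\sum_ib_i,$$
and Theorem 8.2 completes the proof. ∎

**Proof of Proposition 4.1.** Every cell satisfies $\eta\ge\varepsilon q/2\ge(\varepsilon/6)(a+1/N)$, so Lemma 3.1 applies. Assume that all readings succeed, and write $y_l=v(A_l)$. The $A_l$ are nondecreasing and the $y_l$ are nonincreasing. By (2.1), Step 2 gives
$$\underline S(y)\le S(y),\qquad\min\{S(y),q\}\le\underline S(y)+2\eta.\tag{7.1}$$

Let $U_1,\dots,U_M$ be the hidden quantiles of Step 3. Outside an event of probability $e^{-3L}$,
$$\Bigl|\frac{\bar q}M\#\{j:U_j\in B\}-|B|\Bigr|\le\eta\tag{7.2}$$
for all intervals $B\subset[0,\bar q]$ with $|B|\le(r+1)\eta$. To see this, apply Bernstein's inequality with tolerance $\eta/2$ to intervals of length at most $(r+2)\eta$ with endpoints in $(\eta/4)\mathbb Z\cup\{\bar q\}$. There are $O(\eta^{-2})$ of them, and each fails with probability at most $2\exp\{-cM\eta/(r\bar q)\}$. Then approximate $B$ from inside and outside.

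Let $y$ be the smallest anchor that is at least $x$. A sample lies in $[x,y)$ exactly when its quantile lies in $(S(y),S(x)]$. If this interval has length at most $(r+1)\eta$, then (7.2) gives $\widehat p(x)\le S(x)-S(y)+\eta$. If it is longer, then $(r+1)\eta<S(x)-S(y)$. In either case, (7.1) gives $\widehat S(x)\le S(x)$.

Now suppose that $S(x)\le q$. If no anchor is at least $x$, then $S(x)<A_0\le\eta$, and the claim holds. Otherwise let $l$ be the last anchor index with $y_l\ge x$, so that $y=y_l$ and $S(y)\ge l\eta$. Either $y_{l+r}<x$ or $l+r\ge G$. Both imply $S(x)\le(l+r+1)\eta$. Hence (7.2) applies to $(S(y),S(x)]$, and with (7.1) it gives $\widehat S(x)\ge S(x)-4\eta$.

There are $O(LG/r)$ readings, so the number of samples is at most a constant times
$$L^2\frac Gr\Bigl(1+\frac\Delta\eta\Bigr)+L\frac{r\bar q}\eta.$$
If $\Delta\le\eta$, then $r=1$ and $\bar q=q$, and this is $O(L^2/\varepsilon)$. If $\Delta>\eta$, then $r^2\asymp\min(q,\Delta)/\eta$, and
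$$\frac{G\Delta}{r\eta}\asymp\frac{r\bar q}\eta\asymp\frac{q\Delta}{\eta^{3/2}\sqrt{\min(q,\Delta)}}\asymp\bigl(\sqrt{\Delta/q}+\Delta/q\bigr)\varepsilon^{-3/2}.$$
The binary searches run in parallel, which gives the number of stages. ∎

**Proof of Theorem 4.2.** *Upper bound.* For every buyer, apply Proposition 4.1 with $q=2^{-j}$ for $0\le j\le\lceil\log_2N\rceil$. All applications succeed with probability at least $1-\delta$.

At each scale, list $(\widehat S(y),y)$ for every anchor and every Step 3 sample $y$. These pairs are valid. If $\widehat S(x)>0$, then $\widehat S$ takes the same value at $x$ and at the least of these observations that is at least $x$. Hence $\widetilde S\ge\widehat S$ on $(0,\infty)$.

For a given $x>0$, the smallest scale $q\ge S(x)$ satisfies $q\le\max\{2S(x),1/N\}$. Therefore
$$\widetilde S(x)\ge(1-8\varepsilon)S(x)-4\varepsilon/N.\tag{7.3}$$
Take $x=v(u)$ and use $v(u)/N\le1/n$. This gives $\widetilde R^+(u)\ge(1-8\varepsilon)R(u)-4\varepsilon/n$.

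By Lemma 3.2, the revenue is at least $(1-16\varepsilon)\mathrm{OPT}-4\varepsilon$. We have $\mathrm{OPT}\le1$ in class 1 and $\mathrm{OPT}\ge1$ in class 2, so the auction is $20\varepsilon$-optimal. Sum the costs over the scales, add the blind-zone batch, and rescale $\varepsilon$. The total is $O(L^3\Psi)$.

*Lower bound.* Let $(t_0,B)=(0,1)$ in class 1 and $(t_0,B)=(1,H-1)$ in class 2. Put $\lambda=500\varepsilon$. For $q\in[1/(3N),1/3]$, put $\eta=\lambda q$ and define $S^0$ by
$$v^0(u)=t_0+B\min(1,q/u)\,\mathbf 1\{u\le3q\}.$$
Choose $J\ge2$ disjoint open intervals $W_j\subset(q,3q)$ of a common length $w\ge4\eta$. Let $g_j$ be the symmetric tent of height $\eta$ on $W_j$, and put $S^j=S^0+g_j(S^0)$. In the terminology of Lemma 8.5, these are $(\eta,2\eta/w)$-perturbations of $S^0$.

At cost $t_0$, the price $v^0(u)$ with $u\in[q,3q]$ earns $Bq\{1+g_j(u)/u\}$ under $S^j$. The optimal profit therefore lies between $Bq+B\eta/3$ and $2Bq$. Any price $p$ with $S^0(p)\notin W_j$ earns at most $Bq$.

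Put the uniform prior on $S^1,\dots,S^J$, and suppose that $m\mathcal I\le12^{-3}$, with $\mathcal I$ as in Lemma 8.5. The events $\{S^0(p)\in W_j\}$ are disjoint. The probability of choosing the correct interval is thus at most $1/J+1/4\le3/4$, and the expected regret is at least $B\eta/12$.

Apply Lemma 8.3 with $Q=3q$ and $k=\min\{n-1,\lfloor1/(3q)\rfloor\}$, giving all other buyers the constant value $t_0$. Its condition on mixtures holds because optimal prices exceed $t_0$. Since $nB\ge N/2$,
$$kBq\ge\min(nBq/2,B/6)\ge1/12,\qquad\mathrm{OPT}\le t_0+2kBq\le14kBq.\tag{7.4}$$
The expected loss of revenue is at least $\lambda kBq/(12e)$. By (7.4), this exceeds both $\varepsilon$ and $\varepsilon\,\mathrm{OPT}$. Hence $m^*\gtrsim1/\mathcal I$. We now make two choices of the parameters.

First take
$$q=\frac1{3N},\qquad w=4\sqrt{\eta\max\{\eta,\min(q,\Delta)\}},\qquad J=\lfloor2q/w\rfloor.$$
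Then $(2\eta/w)^2\min(1,2q/\Delta)\lesssim\min(1,\eta/\Delta)$. Considering $\Delta\le\eta$ and $\Delta>\eta$ separately, we get
$$m^*\gtrsim\frac qw\max\Bigl(1,\frac\Delta\eta\Bigr)\asymp\varepsilon^{-1}+(\sqrt{N\Delta}+N\Delta)\varepsilon^{-3/2}.\tag{7.5}$$

Next let $\Delta>1/2$ and $q=\min\{1/3,\max(1-\Delta,1/(3N))\}$. The intersection of $(q,3q)$ with the blind zone contains an interval of length $2w$. Here $2w=2\Delta-1$ if $\Delta\le2/3$, and $2w=q$ otherwise. In both cases $w/\eta^2\asymp\kappa(1/N)\varepsilon^{-2}$.

If $w\ge4\eta$, use the two halves of this interval as $W_1$ and $W_2$. The blind-zone form of Lemma 8.5 gives $\mathcal I\lesssim\eta^2/w$, as required. If $w<4\eta$, then $w/\eta^2\lesssim N/\varepsilon$, which is already covered by (7.5). ∎

**Proof of Theorem 4.3.** For the upper bound, read all $G$ cells at every scale and list the pairs $(l\eta,y_l)$. If $(l+1)\eta\le S(x)$, then $y_l\ge x$. Hence $\widetilde S(x)\ge S(x)-2\eta$ whenever $S(x)\le q$, and (7.3) follows. The cost is as stated, since $\kappa(1/N)\le N\Delta$.

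For the lower bound, the term $1/\varepsilon$ follows from Theorem 4.2. Let $\Delta>0$ and $q=1/(3N)$, and keep $t_0,B,\eta,k$ from the preceding proof. Draw $s$ uniformly from $[q,3q/2]$ and $\sigma$ uniformly from $\{-1,1\}$. Give the values $t_0+B$, $t_0+B/2$ and $t_0$ the probabilities $s+\sigma\eta$, $s-\sigma\eta$ and $1-2s$.

At cost $t_0$, a price above $t_0+B/2$ has regret at least $B\eta$ when $\sigma=-1$. Every other price has regret at least $B\eta$ when $\sigma=1$. We reveal $s$ after the sampling intervals have been fixed.

For a sampling interval $I$, let $z$ be the distance from $s-\eta$ to its nearer endpoint, and put $d=\max\{4\eta,\min(z,q/2)\}$. The distribution with $\sigma=1$ is a perturbation of the one with $\sigma=-1$, by the tent of height $2\eta$ on $(s-\eta-d,s-\eta+d)$. This window contains an endpoint of $I$ only if $d=4\eta$. Thus (8.1) gives
$$\mathsf h^2(I)\lesssim\frac{\eta^2}{d\Delta},\qquad\mathrm E_s\mathsf h^2(I)\lesssim\frac{\eta^2\log(1/\varepsilon)}{q\Delta}.$$

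Suppose that $m\le cN\Delta\varepsilon^{-2}/\log(1/\varepsilon)$. By Lemma 8.4 and Jensen's inequality, the average total variation distance between the two signs is at most $1/2$. The regret is then at least $B\eta/4$. Lemma 8.3 and (7.4) finish the proof as before. ∎

**Proof of Proposition 5.1.** Write $y_l=v(A_l)$ and $u_j=A_{l_j}$, so that $3q/4\le u_0\le q$. If $\bar y=0$, then $R=0$ on $[q,2q]$ and there is nothing to prove.

For $u_0\le u<u'$, monotonicity of $v$ gives $R(u')-R(u)\le(u'-u)\bar y$. Also, for every cell read,
$$0\le R(A_l)-l\eta y_l\le\eta\bar y,\qquad\text{and hence}\qquad\widetilde R^+(A_l)\ge R(A_l)-\eta\bar y.\tag{7.6}$$

Let $s_j$ be the positive part of the chord slope of $R$ over $[u_j,u_{j+1}]$. Put $s_{-1}=\bar y$ and $s_K=0$. By concavity, the $s_j$ are nonincreasing. Moreover, the positive part of any chord slope within $[u_j,u_{j+1}]$ lies in $[s_{j+1},s_{j-1}]$.

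From (7.6) and $|u_{j+1}-u_j-K\eta|\le\eta$, we obtain $|e_j-Ks_j/\bar y|\le2$. Consequently,
$$k_j\ge1+\frac{K(s_{j-1}-s_{j+1})}{\bar y},\qquad\sum_{j=0}^{K-1}k_j=e_{-1}+e_0-e_{K-1}-e_K+5K\le7K+2.$$
The second stage reads at most $k_j$ cells in the $j$th gap. The total is at most $8K+3\le10K$.

Let $u\in[u_j,u_{j+1}]$, and let $A\le u\le A'$ be the hidden quantiles of consecutive cells read in this gap. Then $A'-A\le(K/k_j+2)\eta$. Since $\widetilde R^+$ is concave and nondecreasing, (7.6) gives
$$\widetilde R^+(u)\ge R(A)+(u-A)s_{j+1}-\eta\bar y.$$
On the other hand, $R(u)\le R(A)+(u-A)s_{j-1}$. Therefore
$$R(u)-\widetilde R^+(u)\le\eta\bar y+(K/k_j+2)\eta(s_{j-1}-s_{j+1})\le4\eta\bar y.$$
For $u\in[u_K,2q]$, the last reading alone gives an error of at most $2\eta\bar y$. Finally, $\eta\bar y\le\frac43K^{-2}R(u_0)\le\frac43K^{-2}R^+(q)$. ∎

**Proof of the upper bound in Theorem 5.2.** Let $q_0$ be the power of two in $(\sqrt\varepsilon/(2n),\sqrt\varepsilon/n]$. Apply Proposition 5.1 with $K=\lceil\varepsilon^{-1/2}\rceil$ at every dyadic $q\in[q_0,1/2]$. This gives (3.1) for $u\ge q_0$, with $\beta=6\varepsilon$ and $b_i=0$.

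To cover smaller quantiles, put $a_j=j\varepsilon/n$ for $1\le j\le K$. In the first stage, also read the cells $[a_j,(1+\varepsilon)a_j]$ and list the resulting pairs.

For $u\le q_0$, take the least $a_j\ge u$, and let its reading be $y=v(A)$. Then $u\le A\le u+2\varepsilon/n$. Concavity and $R(1)\ge0$ give
$$R(A)\ge\frac{1-A}{1-u}R(u)\ge(1-2\varepsilon)R(u).$$
Hence
$$\widetilde R^+(u+\varepsilon/n)\ge a_jy\ge R(A)/(1+\varepsilon)\ge(1-3\varepsilon)R(u).$$
Lemma 3.2 shows that the auction is $12\varepsilon$-optimal.

All cells satisfy the condition of Lemma 3.1(b) with $\theta=\varepsilon/n$ and $\gamma=\varepsilon/16$. That batch is drawn in the first stage and costs $O(L\Psi_{\mathrm{reg}})$. The other readings cost at most a constant times
$$L\sum_qK\Bigl(1+\frac\Delta{\varepsilon q}\Bigr)+L\sum_{j\le K}\Bigl(1+\frac{n\Delta}{j\varepsilon^2}\Bigr)\lesssim L^2\bigl(\varepsilon^{-1/2}+n\Delta\varepsilon^{-2}\bigr).\qquad∎$$

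**Proof of Theorem 5.3.** *Upper bound.* The function $s\mapsto v(e^{-s})$ is concave and nonnegative. Hence $v(u)\le v(1/n)\log(1/u)/\log n$ for $u\le1/n$, and so
$$R^+(q)\lesssim q\log(e/q)\,v(1/n),\qquad q\le1/n.\tag{7.7}$$

Let $q_0$ be the power of two in $(\varepsilon/(2n),\varepsilon/n]$. At every dyadic $q\in[q_0,1/2]$, apply Proposition 5.1 with
$$K=\max\Bigl\{2,\Bigl\lceil\sqrt{\min(1,nq)/\varepsilon}\Bigr\rceil\Bigr\}.$$
For $q\ge1/n$, the error on $[q,2q]$ is at most $6\varepsilon R^+(q)$. For $q<1/n$, it is at most $b:=C\varepsilon Lv(1/n)/n$ by (7.7). The same inequality gives $R(u)\le b$ for $u\le q_0$. Thus (3.1) holds with $\beta=6\varepsilon$ and $b_i=C\varepsilon Lv_i(1/n)/n$.

Restrict (2.3) to the event that exactly one buyer has quantile at most $1/n$. This gives
$$\mathrm{OPT}\ge(1-1/n)^{n-1}\sum_iR_i^+(1/n)\ge e^{-1}\sum_iv_i(1/n)/n.$$
By Lemma 3.2, the auction is $O(\varepsilon L)$-optimal.

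Every cell has length at least $\varepsilon\max(q,1/n)/8$. Lemma 3.1(b) therefore applies with $\theta=1/n$ and $\gamma=\varepsilon/24$. The total cost is
$$O\bigl(L^2\varepsilon^{-1/2}(1+n\Delta/\varepsilon)+L\kappa(1/n)\varepsilon^{-2}\bigr).$$
Replacing $\varepsilon$ by $c\varepsilon/L$ proves the upper bound.

*Lower bound.* Fix $1\le k\le n-1$ and a large integer $J$. For $0\le j<J$, put
$$w=\frac1{2J},\qquad t_0=\log k,\qquad x_j=t_0+1+2jw,\qquad z_j=1+(2j+1)w.$$
For $\sigma\in\{0,1\}^J$, define $S^\sigma$ by the following hazard rate:

- It equals $1$ on $[0,t_0+1)$ and $2$ on $[t_0+2,\infty)$.
- If $\sigma_j=0$, it equals $z_j$ on $[x_j,x_j+2w)$.
- If $\sigma_j=1$, it equals $z_j-w/2$ on the first half of that interval and $z_j+w/2$ on the second half.

These rates are nondecreasing, so every $S^\sigma$ is MHR. Also $S^\sigma(t_0)=1/k$, and $S^\sigma\asymp1/k$ on $[t_0,t_0+2]$.

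Let $\sigma$ be uniform. Give the default buyer of Lemma 8.3 a value uniform on $[t_0+1,t_0+2]$. Its virtual value $\tau$ is then uniform on $[t_0,t_0+2]$.

The intervals $E_j=[x_j-1/z_j,\ x_j-1/z_j+w/2]$ are disjoint subsets of $[t_0,t_0+2]$. At a cost $t\in E_j$, the log-profit $\log(p-t)+\log S^\sigma(p)$ is concave in $p>t$. Its maximizer is
$$p_0=t+\frac1{z_j}\quad\text{if }\sigma_j=0,\qquad p_1=t+\frac1{z_j-w/2}\quad\text{if }\sigma_j=1.$$
Indeed, $w/8\le p_1-p_0\le w/2$, so both points lie in $[x_j,x_j+w]$ and satisfy the first-order condition.

The log-profit is strongly concave with modulus $1/4$ on $(t,t+2]$, and the optimal profit is of order $1/k$. A price on the wrong side of $(p_0+p_1)/2$ therefore has regret at least $cw^2/k$.

Let $\sigma^j$ be $\sigma$ with coordinate $j$ flipped. Since $\mathrm P(\tau\in E_j)=1/(8J)$, the two-point testing bound shows that the expected regret is at least
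$$\frac{cw^2}k\Bigl(1-\frac1J\sum_j\mathrm E_\sigma\|P^\sigma-P^{\sigma^j}\|\Bigr).\tag{7.8}$$

The functions $S^\sigma$ and $S^{\sigma^j}$ agree outside $(x_j,x_j+2w)$. Inside it, their cumulative hazards differ by at most $w^2/2$, and their density ratio is $1+O(w)$. Thus $S^{\sigma^j}$ is a $(Cw^2/k,Cw)$-perturbation of $S^\sigma$. The corresponding quantile windows are disjoint and have total length at most $1/k$. Lemma 8.5 applies with
$$\mathcal I\lesssim w\min\{1,w^2/(k\Delta)\}.$$

If $m\mathcal I\le12^{-3}$, then (7.8) is at least $cw^2/k$. Apply Lemma 8.3 with $Q=1/k$, giving the remaining buyers value zero. The expected loss of revenue is at least $cw^2$. Since $S^\sigma(x)\le e^{-x}$, the optimal revenue is at most $\log k+3$.

Choose $J$ so that $w^2$ is of order $\varepsilon\log(ek)$, with a sufficiently large constant. This is possible when $\varepsilon\log(ek)\le c$. The learner then fails to be $\varepsilon$-optimal, so
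$$m^*\gtrsim w^{-1}+k\Delta w^{-3}.$$
The choices $k=1$ and $k=n-1$ give the two assertions. ∎

**Proof of the lower bound in Theorem 5.2.** The term $\varepsilon^{-1/2}$ follows from Theorem 5.3, because MHR distributions are regular.

Let $\lambda=500\varepsilon$ and $q\in[\lambda/n,1/2]$, and define $S^0$ by $v^0(u)=\min(1,q/u)$. Let $g$ vanish outside $(q/2,2q)$, equal $-\lambda q$ at $q$, and be linear on $[q/2,q]$ and $[q,2q]$. Put $S^1=S^0+g(S^0)$.

We have $R^0(u)=\min(u,q)$ and
$$R^1(u)=\begin{cases}u,&u\le(1-\lambda)q,\\[2pt](1+\lambda)qu/(u+2\lambda q),&(1-\lambda)q\le u\le2q,\\[2pt]q,&u\ge2q.\end{cases}$$
The middle piece is concave and increasing, with initial slope $2\lambda/(1+\lambda)\le1$. Hence both distributions are regular.

Take the cost $t_0=\lambda/4$. Under $S^0$, price $1$ earns $q-t_0q$, while every price $p\le4/5$ earns at most $q-5t_0q/4$. Under $S^1$, price $1/2$ earns $q-\lambda q/2$, while every price $p\in(4/5,1]$ earns at most
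$$pS^1(p)=q+\lambda q-2\lambda qp\le q-3\lambda q/5.$$
Prices above $1$ earn nothing. Choosing the wrong side of $4/5$ thus has regret at least $\lambda q/16$. Under the uniform prior on $\{S^0,S^1\}$, the expected regret is at least $\lambda q/64$ whenever $m\mathcal I\le12^{-3}$.

Every mixture agrees with $S^0$ on $[0,1/2]$. It therefore has an optimal price of at least $1/2$, which sells with probability at most $2q$. Apply Lemma 8.3 with $Q=2q$ and $k=\min\{n-1,\lfloor1/(2q)\rfloor\}$, giving all other buyers the value $t_0$.

We have $kq\ge\lambda/2$, so $\mathrm{OPT}\le t_0+kq\le2kq$. The expected loss is at least $\lambda kq/(64e)>\varepsilon\,\mathrm{OPT}$. Hence $m^*\gtrsim1/\mathcal I$.

Lemma 8.5 gives $\mathcal I\lesssim\lambda q/\Delta$. Taking $q=\lambda/n$ yields $m^*\gtrsim n\Delta\varepsilon^{-2}$. This also covers the last term of $\Psi_{\mathrm{reg}}$ when $\Delta<7/8$.

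If $\Delta\ge7/8$, take $q=\max\{2(1-\Delta),\lambda/n\}$. Then $(q/2,2q)$ lies in the blind zone, so $\mathcal I\lesssim\lambda^2q$. It follows that $m^*\gtrsim\varepsilon^{-2}/(1-\Delta+\varepsilon/n)$. ∎

## 8. Appendix

We first state the two results from auction theory used above. For their form with general value distributions, see also [6, Section 2].

**Theorem 8.1** (Myerson [11]). *For independent values, the optimal revenue is $\mathrm E\max_i\varphi_i$. It is attained by the truthful auction that sells to a buyer with the largest ironed virtual value, provided that value is nonnegative.*

**Theorem 8.2** (Devanur, Huang and Psomas [4]). *Suppose that $\widetilde{\boldsymbol D}$ has finite support and $\widetilde S_i\le S_i$ for all $i$. Myerson's auction for $\widetilde{\boldsymbol D}$, with bids rounded down to the supports, earns at least $\mathrm{OPT}(\widetilde{\boldsymbol D})$ under $\boldsymbol D$.*

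The next lemma reduces lower bounds for auctions to lower bounds for pricing. The *regret* of price $p$ at cost $t$ is $\Gamma(t)-(p-t)S(p)$. The priors we use are either finitely supported or supported on distributions with three common support points.

**Lemma 8.3.** *Let $\pi$ be such a prior, $t_0\ge0$ and $Q\in(0,1]$. Let a default buyer have virtual value $\tau\ge t_0$. Assume the following.*

1. *Every mixture of distributions in the support of $\pi$ has an optimal price at cost $t_0$ that sells with probability at most $Q$.*
2. *Every procedure that takes $m$ targeted samples from $S\sim\pi$, then observes an independent cost $\tau$ and posts a price, has expected regret at least $\rho$.*

*Let $1\le k\le\min(n-1,1/Q)$. Take $k$ buyers with independent distributions drawn from $\pi$, the default buyer, and $n-k-1$ buyers with constant values at most $t_0$. Then every learner using $m$ samples per buyer loses at least $k\rho/e$ in expected revenue. Moreover,*
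$$\mathrm{OPT}\le\mathrm E\tau+\sum_{i\le k}\Gamma_i(t_0).$$
*The assertion also holds with procedures and learners restricted to one stage.*

*Proof.* If $p$ is optimal at cost $t_0$, then $\Gamma(t_0)-\Gamma(t_0+s)\le sS(p)$ for $s>0$. Letting $s\downarrow0$ in (2.2), we see that every mixture satisfies $\mathrm P(\varphi>t_0)\le Q$.

Let $\mathcal T$ be the transcript, including the learner's randomness. The likelihood factors over buyers, so $S_1,\dots,S_k$ are independent given $\mathcal T$. Put $\bar S_i=\mathrm E(S_i\mid\mathcal T)$. Revenue is linear in each marginal. Hence the conditional expected revenue of the output is at most $\mathrm{OPT}(\bar{\boldsymbol D})$.

Replace $S_i$ by $\bar S_i$ one buyer at a time. By (2.3),
$$\mathrm E\{\mathrm{OPT}(\boldsymbol D)\mid\mathcal T\}-\mathrm{OPT}(\bar{\boldsymbol D})=\sum_{i=1}^k\mathrm E\{F_i(T_i)\mid\mathcal T\},$$
where
$$F_i(t)=\mathrm E\{\Gamma_{S_i}(t)\mid\mathcal T\}-\Gamma_{\bar S_i}(t).$$
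Here $T_i$ is the largest competing virtual value at step $i$, and it is conditionally independent of $S_i$. By Jensen's inequality, $F_i\ge0$.

Given $\mathcal T$ and $\tau$, the other $k-1$ buyers drawn from $\pi$ all have virtual values at most $t_0$ with probability at least $(1-Q)^{k-1}\ge1/e$. On that event $T_i=\tau$. The expected loss is thus at least $e^{-1}\sum_i\mathrm EF_i(\tau)$.

Now $\mathrm EF_i(\tau)$ is the regret of a procedure that simulates the other buyers, runs the learner, and posts the best price for $\bar S_i$. It is therefore at least $\rho$. This procedure uses one stage if the learner does.

The bound on $\mathrm{OPT}$ follows from $\max_j\varphi_j\le\tau+\sum_{i\le k}(\varphi_i-t_0)_+$. ∎

For two value distributions, let $P_I$ and $P_I'$ be the laws of one sample from $I$, and put
$$\mathsf h^2(I)=1-\int\sqrt{dP_I\,dP_I'}.$$
Inequalities of the following type are known for adaptive experiments; see, for example, [5]. We prove the weak form that we need.

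**Lemma 8.4.** *Let $P$ and $P'$ be the two laws of the transcript of an adaptive procedure with intervals $I_1,\dots,I_m$. Then*
$$\|P-P'\|\le3\Lambda^{1/3},\qquad\Lambda=\mathrm E_P\sum_{s\le m}\mathsf h^2(I_s).$$

*Proof.* Fix $b\in(0,1)$. Stop the procedure just before the sum of the $\mathsf h^2(I_s)$ would exceed $b$.

By backward induction, a continuation with remaining allowance $b'$ has Hellinger affinity at least $1-b'$. The inductive step is
$$(1-\mathsf h^2)(1-b'+\mathsf h^2)\ge1-b',\qquad\mathsf h^2\le b'.$$
The stopped transcripts therefore have total variation distance at most $\sqrt{2b}$.

Under $P$, early stopping has probability at most $\Lambda/b$. Thus $P(E)\le P'(E)+\sqrt{2b}+\Lambda/b$ for every event $E$. Take $b=\Lambda^{2/3}$ if $0<\Lambda<1$, and let $b\downarrow0$ if $\Lambda=0$. The case $\Lambda\ge1$ is trivial. ∎

Say that $S'$ is an *$(\eta,\zeta)$-perturbation* of $S$ on an open interval $W\subset(0,1)$ if $S'=S+g(S)$, where $g$ is Lipschitz, vanishes outside $W$, and satisfies $|g|\le\eta$ and $|g'|\le\zeta\le1/2$. Below, a minimum of the form $\min(1,x/\Delta)$ equals $1$ when $\Delta=0$.

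**Lemma 8.5.** *For such a perturbation and any admissible interval $I$,*
$$\mathsf h^2(I)\le\zeta^2\frac{|I\cap W|}{|I|}+\min\Bigl(1,\frac{2\eta}\Delta\Bigr)\mathbf 1\{W\text{ contains an endpoint of }I\},\tag{8.1}$$
*where the first term is omitted if $I$ is a point.*

*Suppose that $S^1,\dots,S^J$ are $(\eta,\zeta)$-perturbations of $S$ on disjoint windows of total length at most $\omega$. For any procedure with $m$ samples, the transcript laws satisfy*
$$\frac1J\sum_j\|P-P^j\|\le3(m\mathcal I)^{1/3},\qquad\mathcal I=\frac1J\Bigl\{\zeta^2\min\Bigl(1,\frac\omega\Delta\Bigr)+4\min\Bigl(1,\frac\eta\Delta\Bigr)\Bigr\}.$$
*If all windows lie in the blind zone, the second term in the braces may be omitted.*

*Proof.* Let $\psi$ be the inverse of $u\mapsto u+g(u)$. By (2.1), the quantile function of $S'$ is $v\circ\psi$. If $I$ is a point, the two observations coincide unless that point lies in $W$, which proves (8.1).

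Otherwise let $U$ be uniform on $I=[a,b]$. By data processing, it suffices to compare $U$ with $\psi(U)$. The latter has density $(1+g')/|I|$ on $\psi(I)$. Since $(\sqrt{1+x}-1)^2\le x^2$,
$$2\mathsf h^2(I)\le\frac1{|I|}\Bigl\{\int_I(g')^2+\frac32\,|I\mathbin\triangle\psi(I)|\Bigr\}.$$
The symmetric difference has length at most
$$|\psi(a)-a|+|\psi(b)-b|\le\eta\bigl(\mathbf 1\{a\in W\}+\mathbf 1\{b\in W\}\bigr).$$
Together with $\mathsf h^2\le1$, this proves (8.1).

At most two of the disjoint windows contain an endpoint of $I$, and none does if they all lie in the blind zone. Summing (8.1) gives $\sum_j\mathsf h_j^2(I)\le J\mathcal I$ for every admissible $I$. Lemma 8.4 and Jensen's inequality complete the proof. ∎
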